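# Twin-Width Meets Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** No efficient algorithm is known that finds a contraction sequence whose width is bounded by a function of the twin-width $d$ of the input graph. Balabán, Ganian and Rocton proposed to approach this problem with fixed-parameter algorithms whose running time depends on another parameter, and gave such algorithms for the feedback edge number and for vertex integrity. All runtime parameters handled so far bound the treewidth. We take this program beyond tree-like graphs, using the Euler genus $g$ as the runtime parameter, and obtain:

- An algorithm which, given an embedded $n$-vertex graph, computes a contraction sequence of width $O((d+1)^4)$ in time $2^{g^{O(1)}}\cdot n^{O(1)}$. The width does not depend on $g$.
- A contraction sequence of width $O(d+\Delta)$ in the same time, where $\Delta$ is the maximum degree.
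- A structural theorem: deleting $O(g^2\log (g+1))$ vertices reduces the twin-width to an absolute constant.

## 1 Introduction

*Twin-width* [6] measures how well a graph can be reduced to one vertex by repeatedly merging vertices with similar neighborhoods. It is bounded on planar graphs, on graphs of bounded rank-width and on many other classes. Most algorithms that exploit it need a *contraction sequence* of small width, and finding an optimal one is hard: it is NP-complete to decide whether the twin-width is at most 4 [3]. First-order model checking was recently shown to be tractable without such a sequence, but the approximation of twin-width itself was left open by that work [9].

Balabán, Ganian and Rocton [1, 2] suggested separating the two roles of the parameter. The width of the output should be bounded in terms of the twin-width alone, while the running time may depend on a different parameter. They achieved an additive error of 1 under the feedback edge number, and a factor of 2 under vertex integrity. Ganian and Rocton [12] later gave an exact algorithm for vertex integrity and an approximation for treedepth. The concluding section of [2] asks for algorithms under less restrictive runtime parameters.

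All of these parameters confine the input to graphs of bounded treewidth. We consider the *Euler genus*, which does not: grids are planar and have unbounded treewidth and rank-width. The Euler genus is at most the feedback edge number, at most twice the crossing number, and at most twice the edge deletion distance to planarity.

The genus alone says little about the twin-width of a given graph. The largest twin-width of a graph of Euler genus $g$ is $\Theta(\sqrt g)$ [16], yet subdividing the edges sufficiently often preserves the genus and lowers the twin-width to at most 4 [3].

**Contributions.** In Section 3, we prove our main technical tool. Under a sparsity assumption, any contraction sequence can be rearranged so that a prescribed set $A$ stays untouched until only few parts remain near $A$, and only one part per layer remains far from $A$. The width grows polynomially, and the new bound does not depend on $|A|$ (Lemma 7).

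In Section 4, we apply this tool to planar subgraphs. We show that a graph of Euler genus $g$ is $O(g^2\log(g+1))$ vertex deletions away from a graph whose twin-width is bounded by an absolute constant (Theorem 15). Thus a small set of vertices accounts for all the dependence of twin-width on the surface.

In Section 5, we apply the tool again, now to an unknown optimal sequence. It shows that a near-optimal sequence is determined by a partition of a neighborhood of the deleted vertices into few parts. This neighborhood has bounded treewidth, so the partition can be found by dynamic programming. We obtain a contraction sequence of width $O((d+1)^4)$ in fixed-parameter time (Theorem 18), and a constant-factor approximation on graphs of bounded degree (Theorem 19). To our knowledge, these are the first such approximations under a runtime parameter that bounds neither treewidth nor rank-width.

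**Related Work.** Planar graphs have twin-width at most 8 [14]. For higher surfaces, the bounds $O(g)$ [7] and $O(\sqrt g)$ [16] are known. These bounds do not compare the sequence they construct with an optimal one.

Greedily merging consecutive intervals of a linear order goes back to Guillemot and Marx [13] and to Bonnet, Kim, Thomassé and Watrigant [6]. Our counting argument plays the role that the Marcus–Tardos theorem [17] has in those works. The idea that distance gives room to leave a prescribed contraction sequence gradually appears, for paths, in [2, 3]. Taking common refinements of partitions, as in Lemma 5, is a standard device.

## 2 Preliminaries

Graphs are finite and simple, $n$ is the number of vertices, and logarithms are binary. We refer to [8] for parameterized algorithms and tree decompositions.

A *layering* of $G$ is a sequence $(L_0,\dots,L_h)$ of disjoint, possibly empty sets covering $V(G)$, such that every edge lies within one set or joins two consecutive sets. We put $L_i=\emptyset$ for all other $i$.

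**Surfaces.** Embeddings are given combinatorially. An embedding of minimum Euler genus can be computed in fixed-parameter time [15]. We use the following known facts.

**Theorem 1.** *Let $G$ be a connected graph embedded in a surface of Euler genus $g$.*

- **(a)** [18] *$G$ does not contain $g+1$ pairwise vertex-disjoint non-planar subgraphs. Every bipartite subgraph with $m\ge3$ vertices has at most $2m+2g-4$ edges.*
- **(b)** [11] *$G$ has a layering and a tree decomposition in which every bag has at most $2g+3$ vertices in each layer.*
- **(c)** [10] *One can compute in polynomial time a layering of $G$ and a set $Z$ with at most $2g$ vertices in each layer, such that $G-Z$ is planar.*

**Twin-Width.** We describe contractions through partitions. Two disjoint vertex sets are *homogeneous* if all or none of the possible edges between them are present. Two parts of a partition $\mathcal P$ of $V(G)$ are *red neighbors* if they are not homogeneous. The *red degree* of a part is its number of red neighbors, and the red degree of $\mathcal P$ is the maximum over its parts. The trigraph $G/\mathcal P$ has the parts as vertices, red edges between red neighbors, and black edges between completely joined parts.

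A *partial contraction sequence* is a sequence of partitions, each obtained from the previous one by merging two parts. Its *width* is the largest red degree of its partitions. A *contraction sequence* leads from the partition into singletons to $\{V(G)\}$, and $\mathrm{tww}(G)$ is the least width of one. Similarly, $\mathrm{tww}(G/\mathcal P)$ is the least width of a partial contraction sequence from $\mathcal P$ to $\{V(G)\}$. It depends only on the trigraph $G/\mathcal P$.

**Theorem 2** [14]. *A contraction sequence of width at most 8 can be computed in polynomial time for every planar graph.*

**Theorem 3** [4, 5]. *For every $c$ there is a constant $\gamma_c$ such that, if $\mathrm{tww}(G)\le c$ and $S\subseteq V(G)$, there are at most $\gamma_c(|S|+1)$ distinct sets $N(v)\cap S$ with $v\in V(G)$.*

**Preliminary Observations and Remarks.** Subsets of homogeneous sets are homogeneous. Hence restricting a contraction sequence to an induced subgraph does not increase its width. The partition into the non-empty layers of a layering can be contracted to one part with width at most 2, by merging the layers from left to right.

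**Definition 4.** A partition *anchors* a set $A\subseteq V(G)$ if every vertex of $A$ forms a part of its own, and this part has no red neighbor.

An anchoring partition can be reached using a contraction sequence that ignores $A$.

**Lemma 5.** *Let $\Pi$ be a partition of red degree at most $w$ that anchors $A$. Given a contraction sequence of $G-A$ of width $c$, one can compute in polynomial time a partial contraction sequence from the singletons to $\Pi$ of width at most $2(w+1)(c+1)$.*

*Proof.* Let $\mathcal S_1,\dots,\mathcal S_m$ be the given sequence. Let $\mathcal M_i$ consist of the singletons of $A$ and the non-empty sets $X\cap Y$ with $X\in\Pi$ and $Y\in\mathcal S_i$. Then $\mathcal M_1$ consists of singletons and $\mathcal M_m=\Pi$.

The vertices of $A$ have no red neighbor in any refinement of $\Pi$. If $X\cap Y$ and $X'\cap Y'$ are red neighbors, then $X,X'$ are equal or red neighbors, and so are $Y,Y'$. Thus a part of $\mathcal M_i$ and its red neighbors number at most $(w+1)(c+1)$. Each part of $\mathcal M_{i+1}$ is a union of at most two parts of $\mathcal M_i$. Performing these merges in any order keeps the red degree below $2(w+1)(c+1)$. ∎

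## 3 Postponing the Contraction of a Vertex Set

In this section, we show that a contraction sequence can be made to pass through a small partition that anchors a prescribed set $A$.

### 3.1 Initial Setup and Overview

We need a sparsity condition. It places no restriction on $G[A]$.

**Definition 6.** Let $\gamma\ge1$. The pair $(G,A)$ is *$\gamma$-sparse* if:

1. any five vertices outside $A$ have at most four common neighbors;
2. any five vertices of $A$ have at most four common neighbors outside $A$;
3. for every $S\subseteq V(G)$, there are at most $\gamma(|S|+1)^3$ distinct sets $N(v)\cap S$ with $v\notin A$.

Given a layering, we call $L_i$ *$r$-far* if $L_j\cap A=\emptyset$ whenever $|i-j|\le r$. For $k\ge 1$, let
$$\rho(k)=\lfloor\log k\rfloor+3,\qquad \mu(k)=k+\gamma(k+1)(6k+4)^3 .$$

**Lemma 7.** *Let $(G,A)$ be $\gamma$-sparse, and fix a layering of $G$ with at most $k$ vertices of $A$ in each layer. Given a contraction sequence of $G$ of width $d$, one can compute in polynomial time a partition $\Pi$ such that:*

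- **(a)** *$\Pi$ anchors $A$, and every part lies within one layer;*
- **(b)** *every layer contains at most $\mu(k)$ parts;*
- **(c)** *every non-empty $\rho(k)$-far layer is a single part.*

*One can also compute a partial contraction sequence of width $O(\gamma(d+1)^4)$ from $\Pi$ to the partition into non-empty layers.*

The proof first merges vertices outside $A$ greedily, for as long as this is cheap. A counting argument shows that few parts remain. We then replay the given sequence on $A$, resuming the greedy merges after each step. The greedy merges always stay ahead of the given sequence, and this keeps its steps on $A$ cheap.

For the rest of the section, assume $n\ge2$ and let $\mathcal P_1,\dots,\mathcal P_n$ be the given sequence. Fix a linear order $<$ of $V(G)$ in which every part of every $\mathcal P_\tau$ is an interval. It is obtained by reading the leaves of the tree of merges from left to right. Put
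$$D=72(d+1)+4,\qquad K=48D .$$
Two vertices are *linked* if they are adjacent and not both in $A$. Two disjoint sets *touch* if a vertex of one is linked to a vertex of the other.

**Observation 8.** *Let $U\subseteq X\in\mathcal P_\sigma$, where $|U|\ge5$ and $U$ is contained in $A$ or disjoint from $A$. All but at most four of the vertices linked to a vertex of $U$ lie in $X$ or in a red neighbor of $X$ in $\mathcal P_\sigma$.*

*Proof.* Any other such vertex lies in a part completely joined to $X$, so it is adjacent to all of $U$. If $U\subseteq A$, it also lies outside $A$. Now apply Definition 6. ∎

### 3.2 Keeping Up with the Given Sequence

A *track* is a set of the form $L_i\cap A$ or $L_i\setminus A$, ordered by $<$.

**Definition 9.** A *state of stage $\tau$* is a partition of $V(G)$ in which every part lies within a track and is declared to be either a *block* or a *loose vertex*. Loose vertices are singletons; blocks may have any size. Parts inside $A$ are *inner*, and the others are *outer*. We require that:

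1. every outer part is an interval of its track;
2. the inner blocks are exactly the sets $X\cap A\cap L_i$ with $X\in\mathcal P_\tau$ that have at least five vertices;
3. every block touches at most $K$ other parts.

A *move* replaces one loose outer vertex, or two consecutive outer parts of a track, by a single block. It is allowed if the new block touches at most $K$ other parts. Merging parts never increases the number of parts touched by another block, so a move turns a state into a state. A state is *saturated* if no move is allowed.

**Observation 10.** *Let $\mathcal F$ be a family of disjoint sets, each an interval of a track. Suppose that no part of $\mathcal P_\sigma$ contains five members of $\mathcal F$ from one track. Then every part of $\mathcal P_\sigma$ meets at most 6 members in each track, and every part of $\mathcal P_{\sigma+1}$ meets at most 12.*

*Proof.* In each track, an interval of $<$ meets at most two members that it does not contain. Every part of $\mathcal P_{\sigma+1}$ is a union of at most two parts of $\mathcal P_\sigma$. ∎

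**Lemma 11.** *Let $\mathcal Q$ be a saturated state of stage $\tau$. Then no part of $\mathcal P_\tau$ contains five outer parts from one layer. Moreover, if $\tau<n$, replacing the inner parts by those prescribed for stage $\tau+1$ yields a state of stage $\tau+1$.*

*Proof.* Suppose the first assertion fails. Let $\sigma\le\tau$ be the least index such that some $X\in\mathcal P_\sigma$ contains five outer parts from one layer $L_i$. Then $\sigma\ge2$. Since $X$ is an interval, we may take the five parts to be consecutive. Let $U$ be their union.

By Observation 10, every part of $\mathcal P_\sigma$ meets at most 12 outer parts in each layer. Since $\sigma\le\tau$, it also meets at most 4 inner parts in each layer, by item 2 of Definition 9. All neighbors of $U$ lie in $L_{i-1}\cup L_i\cup L_{i+1}$. By Observation 8, the union of two consecutive parts in $U$ therefore touches at most $48(d+1)+4\le K$ parts. This is an allowed move, a contradiction.

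For the second assertion, only item 3 needs checking, and only for inner blocks. By the first assertion and Observation 10, every part of $\mathcal P_{\tau+1}$ meets at most 12 outer parts in each layer. An inner block touches only outer parts. By Observation 8, it touches at most $36(d+1)+4\le K$ of them. ∎

We call the operation in Lemma 11 an *advance*. Our procedure starts from the state of stage 1 in which all vertices are loose. It performs moves until it reaches a saturated state $\mathcal Q_0$. It then alternately advances and saturates until it reaches a saturated state of stage $n$. Every move decreases the number of parts or the number of loose vertices, so this takes polynomial time.

### 3.3 Counting the Parts

We now show that $\mathcal Q_0$ is small. In this state, all vertices of $A$ are loose.

**Lemma 12.** *Every non-empty family $\mathcal F$ of parts of $\mathcal Q_0$ from three consecutive layers has a member that touches at most $D$ other members.*

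*Proof.* The members lie in six tracks, and each is an interval of its track. If no track has five members, then $|\mathcal F|\le24$ and we are done.

Otherwise, let $\sigma\ge2$ be the least index such that a part of $\mathcal P_\sigma$ contains five members from one track. Let $U$ be their union. By Observation 10, every part of $\mathcal P_\sigma$ meets at most 72 members. By Observation 8, each of the five members touches at most $72(d+1)+4=D$ members. ∎

**Lemma 13.** *In $\mathcal Q_0$, every layer has at most $k+1$ outer parts. Every non-empty $(\rho(k)-1)$-far layer is a single block.*

*Proof.* Let $n_i$ be the number of outer parts in $L_i$, and let $e_i=\max(n_i-1,0)$. Let $N_i$ be the number of all parts in $L_{i-1}\cup L_i\cup L_{i+1}$. By Lemma 12, at most $DN_i$ pairs of these parts touch.

Form $\lfloor n_i/2\rfloor$ disjoint pairs of consecutive outer parts in $L_i$. By saturation, the union of each pair touches more than $K$ parts. Hence $K\lfloor n_i/2\rfloor\le 2DN_i$, which gives
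$$e_i\le \frac{N_i}{12}\le\frac1{12}\sum_{|j-i|\le1}\bigl(e_j+1+|A\cap L_j|\bigr).\tag{1}$$
Applying (1) where $e_i$ is largest shows that $e_i\le (k+1)/3\le k$ for all $i$.

We claim that $e_i\le\lfloor k/2^r\rfloor$ whenever $L_i$ is $r$-far. The case $r=0$ was just proved. For $r\ge1$, the layers $L_{i-1},L_i,L_{i+1}$ are $(r-1)$-far. Put $x=\lfloor k/2^{r-1}\rfloor$. By induction and (1), we have $e_i\le(x+1)/4$. Since $e_i$ is an integer, this implies $e_i\le\lfloor x/2\rfloor$, proving the claim.

Thus every $(\rho(k)-2)$-far layer contains at most one part. If $L_i$ is non-empty and $(\rho(k)-1)$-far, its only part touches at most two others. By saturation, this part is a block. ∎

### 3.4 Wrapping up the Proof

A loose vertex may touch many blocks, so a state may have large red degree. To repair this, we split every outer block into *classes*: two of its vertices are in the same class if they have the same loose neighbors. Let $\mathcal Q^*$ be the partition obtained in this way from a state $\mathcal Q$.

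An outer block has at most $K$ loose neighbors. By Definition 6, it therefore has at most
$$\nu=\gamma(K+1)^3$$
classes. Put $W=8\nu(K+1)+24(d+1)$, so that $W=O(\gamma(d+1)^4)$.

**Lemma 14.** *Let $\mathcal Q'$ arise from $\mathcal Q$ by a move or an advance. Then $\mathcal Q^*$ refines $\mathcal Q'^*$, and every partition $\mathcal R$ between them in the refinement order has red degree at most $W$.*

*Proof.* The partition $\mathcal Q$ refines $\mathcal Q'$, and every loose vertex of $\mathcal Q'$ is loose in $\mathcal Q$. Hence $\mathcal Q^*$ refines $\mathcal Q'^*$.

Let $\tau'$ be the stage of $\mathcal Q'$. An outer part of $\mathcal Q'$ is a union of at most two parts of $\mathcal Q$. Each set $X\cap A\cap L_j$ with $X\in\mathcal P_{\tau'}$ is a union of at most eight parts of $\mathcal Q$. So every part of $\mathcal Q'$ contains at most $8\nu$ parts of $\mathcal R$.

Let $U\in\mathcal R$. If $U$ lies in an outer block of $\mathcal Q'$, all its red neighbors lie in that block or in one of the at most $K$ parts touching it. There are at most $8\nu(K+1)$ of them.

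Otherwise, $U$ is a loose vertex of $\mathcal Q'$ or lies in an inner block. We count its red neighbors outside and inside $A$ separately.

- *Outside $A$.* A loose vertex is homogeneous to every other loose vertex and to every subset of a class, so it has none. A subset of an inner block has at most $8\nu K$.
- *Inside $A$.* The set $U$ lies in a part $X$ of $\mathcal P_{\tau'}$. Every part of $\mathcal R$ inside $A$ also lies in a part of $\mathcal P_{\tau'}$. Hence the red neighbors of $U$ inside $A$ lie in $X$ or in one of its at most $d$ red neighbors, and within three layers. There are at most $8\cdot3\cdot(d+1)$ of them.

In every case the total is at most $W$. ∎

*Proof of Lemma 7.* Let $\Pi=\mathcal Q_0^*$. The state $\mathcal Q_0$ has no inner blocks, so its loose vertices have no red neighbors in $\Pi$. This proves (a).

By Lemma 13, each layer has at most $2k+1$ parts in $\mathcal Q_0$. An outer block thus has at most $6k+3$ loose neighbors, and at most $\gamma(6k+4)^3$ classes. This proves (b).

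A non-empty $\rho(k)$-far layer is a single block, and so is each non-empty layer next to it. It therefore has no loose neighbors and forms one class. This proves (c).

By Lemma 14, the rest of the procedure gives a partial contraction sequence of width at most $W$ from $\Pi$ to $\mathcal Q^*$, where $\mathcal Q$ is a saturated state of stage $n$. Since $\mathcal P_n=\{V(G)\}$, Lemma 11 and Definition 9 show that every layer has at most four outer and four inner parts in $\mathcal Q$. So every layer has at most $4\nu+4$ parts in $\mathcal Q^*$. Merging the parts within each layer in any order keeps the red degree at most $3(4\nu+4)\le W$. ∎

## 4 A Small Modulator to Constant Twin-Width

The set $Z$ of Theorem 1(c) makes the graph planar, but its size is not bounded in terms of $g$. We show that it suffices to delete the vertices of $Z$ in a few layers.

**Theorem 15.** *There is an absolute constant $c$ with the following property. Given a connected graph $G$ embedded in a surface of Euler genus $g$, one can compute in polynomial time a set $B$ of $O(g^2\log(g+1))$ vertices and a contraction sequence of $G-B$ of width at most $c$. Moreover, $G-B$ has no $K_{3,3}$ subgraph.*

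*Proof.* For $g=0$, take $B=\emptyset$ and use Theorem 2. Let $g\ge1$, take the layering and the set $Z$ from Theorem 1(c), and put $\rho=\rho(2g)$.

Scan the layers from left to right. Call the current layer *critical* if the layers after the previous critical layer, up to and including the current one, induce a non-planar graph. By Theorem 1(a), there are at most $g$ critical layers. A *segment* is a maximal run of non-critical layers. Every segment induces a planar graph.

Let $B$ consist of the vertices of $Z$ in those layers whose index is within $\rho+1$ of a critical index. Then $|B|\le 2g^2(2\rho+3)$. From now on, we work in $G-B$ and remove $B$ from all layers.

A copy of $K_{3,3}$ has diameter 2, so it lies in three consecutive layers. If one of these is critical, they contain no vertex of $Z\setminus B$. Otherwise, they belong to one segment. In both cases they induce a planar graph, so no such copy exists.

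Let $J$ be the subgraph of $G-B$ induced by a segment, and let $A_J=Z\cap V(J)$. By planarity and Theorems 2 and 3, the pair $(J,A_J)$ is $\gamma$-sparse for an absolute constant $\gamma$. Apply Lemma 7 to $J$ with $k=2g$ and a contraction sequence of width at most 8. We obtain a partition $\Pi_J$ and a partial contraction sequence from $\Pi_J$ to the layers of $J$. Its width is at most an absolute constant $W_0$. A layer of $J$ next to a critical layer is $\rho$-far, so it is empty or a single part of $\Pi_J$.

Let $\Pi$ consist of the parts of all the partitions $\Pi_J$, together with one part for each non-empty critical layer. Every vertex of $Z\setminus B$ has all its neighbors in its own segment. Hence $\Pi$ anchors $Z\setminus B$.

Run the partial contraction sequences of the segments one after another. A critical layer has at most two red neighbors throughout, because each layer next to it contains at most one part. Every other part has at most two red neighbors outside its segment. We reach the partition into layers and finish from there. The resulting sequence from $\Pi$ has width at most $W_0+2$.

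Finally, deleting $Z\setminus B$ from $G-B$ leaves the planar graph $G-Z$. By Theorem 2 and Lemma 5, we can reach $\Pi$ from the singletons with width at most $c=18(W_0+3)$. ∎

## 5 A Fixed-Parameter Algorithm Parameterized by the Genus

We first give an algorithm for any graph with a suitable modulator, and then verify its hypotheses for embedded graphs.

### 5.1 Searching Near the Modulator

Fix constants $c$ and $\gamma$. Let $(G,A)$ be $\gamma$-sparse with $k=|A|\ge1$, and put $\rho=\rho(k)$. Let $L_i$ be the set of vertices at distance exactly $i$ from $A$, and let
$$G'=G[L_0\cup\dots\cup L_{\rho+1}].$$
Let $w$ be the treewidth of $G'$, and put $M=(\rho+2)\lceil\mu(k)\rceil+1$.

A *labeling* is a map $V(G')\to\{1,\dots,M\}$ that gives the label $i$ to the $i$-th vertex of $A$, the label $k+1$ to all of $L_{\rho+1}$, and labels above $k+1$ to all other vertices. A partition of $V(G')$ is *admissible* if it anchors $A$ and its parts are the non-empty label classes of a labeling.

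**Lemma 16.** *An admissible partition $\Pi'$ minimizing $\mathrm{tww}(G'/\Pi')$, together with an optimal partial contraction sequence from $\Pi'$ to $\{V(G')\}$, can be computed in time $2^{(k+w)^{O(1)}}\cdot n^{O(1)}$, provided an admissible partition exists.*

*Proof.* The *profile* of a labeled vertex set records which labels occur. For each two distinct labels, it also records whether they occur on some adjacent pair of vertices, and whether they occur on some non-adjacent pair. The profile of $V(G')$ determines the quotient trigraph, and in particular whether $A$ is anchored.

Compute a nice tree decomposition of $G'$ of width $O(w)$ in time $2^{O(w)}\cdot n^{O(1)}$ [8]. For a node $t$, let $\beta_t$ be its bag and let $V_t$ be the union of the bags in its subtree. The *record* of a labeling of $V_t$ consists of:

- its restriction to $\beta_t$;
- the set of labels used on $V_t\setminus\beta_t$;
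- the profile of $V_t$.

There are $M^{O(w)}\cdot 2^{O(M^2)}$ possible records. We compute the attainable ones bottom-up, keeping one witness for each.

At a forget node, only the first two entries change. A vertex introduced at $t$ has no neighbor in $V_t\setminus\beta_t$, so its label and the child's record determine the new record. At a join node, the vertices forgotten on one side are non-adjacent to those forgotten on the other. Hence two records that agree on the bag determine the combined record.

At the root, we obtain all attainable quotient trigraphs. Each has at most $M$ vertices, so we can try all of its contraction sequences in time $2^{O(M\log M)}$. We return the best trigraph among those that anchor $A$. Since $M=k^{O(1)}$, the running time is as claimed. ∎

**Theorem 17.** *Given $G$ and $A$ as above and a contraction sequence of $G-A$ of width at most $c$, one can compute a contraction sequence of $G$ of width $O((\mathrm{tww}(G)+1)^4)$ in time $2^{(k+w)^{O(1)}}\cdot n^{O(1)}$. The constant in the width bound depends only on $c$ and $\gamma$.*

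*Proof.* Let $d=\mathrm{tww}(G)$. The pair $(G',A)$ is $\gamma$-sparse, and $\mathrm{tww}(G')\le d$. Apply Lemma 7 to an optimal contraction sequence of $G'$ and the layering $(L_0,\dots,L_{\rho+1})$. Here we use only the existence of the resulting partition.

This partition anchors $A$ and has fewer than $M$ parts. The layer $L_{\rho+1}$ is $\rho$-far, so it is empty or a single part. The partition is therefore admissible. Consequently, Lemma 16 finds an admissible partition $\Pi'$ and a sequence from it of width $W'=O((d+1)^4)$.

Let $F=V(G)\setminus V(G')$. Obtain $\Pi$ from $\Pi'$ by adding $F$ as one part, if it is non-empty. All neighbors of $F$ in $G'$ lie in $L_{\rho+1}$, which is contained in one part. Hence $\Pi$ anchors $A$. Following the sequence from $\Pi'$ and merging $F$ last gives a sequence from $\Pi$ of width at most $W'+1$.

By Lemma 5, we can reach $\Pi$ from the singletons with width at most $2(W'+2)(c+1)$. We output the concatenation of the two sequences. ∎

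### 5.2 Graphs on Surfaces

We can now prove our main result.

**Theorem 18.** *Given an $n$-vertex graph $G$ embedded in a surface of Euler genus $g$, one can compute a contraction sequence of width $O((\mathrm{tww}(G)+1)^4)$ in time $2^{g^{O(1)}}\cdot n^{O(1)}$. The constant in the width bound is absolute. In particular, approximating twin-width with this guarantee is fixed-parameter tractable parameterized by the Euler genus.*

*Proof.* Components can be contracted separately, so assume that $G$ is connected. Compute $B$ and a contraction sequence of $G-B$ of width at most $c$ by Theorem 15. If $B=\emptyset$, output this sequence.

Otherwise, let $A$ consist of $B$ and all vertices with at least three neighbors in $B$. If $x=|A\setminus B|$ is positive, Theorem 1(a) gives $3x\le2(x+|B|)+2g-4$. Hence $k=|A|\le3|B|+2g=g^{O(1)}$. Restricting the sequence of $G-B$ gives a sequence of $G-A$ of width at most $c$.

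We check the three items of Definition 6. Recall that $G-B$ has no $K_{3,3}$ subgraph, and that every vertex outside $A$ has at most two neighbors in $B$.

1. Five vertices outside $A$ have at most two common neighbors in $B$ and at most two outside $B$.
2. Among five vertices of $A$, either three lie in $B$ or three lie outside $B$. In the first case, they have no common neighbor outside $A$. In the second, they have at most two.
3. Let $S\subseteq V(G)$. The vertices outside $A$ have at most $(|S|+1)^2$ distinct neighborhoods in $S\cap B$. By Theorem 3 applied to $G-B$, they have at most $\gamma_c(|S|+1)$ distinct neighborhoods in $S\setminus B$.

Thus $(G,A)$ is $\gamma$-sparse for the absolute constant $\gamma=\max(\gamma_c,1)$.

It remains to bound the treewidth $w$ of $G'$. Every vertex of $G'$ is within distance $\rho(k)+1$ of $A$. So $G'$ meets at most $k(2\rho(k)+3)$ layers of the layering in Theorem 1(b), and
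$$w<(2g+3)\,k\,(2\rho(k)+3)=g^{O(1)}.$$
Theorem 17 now gives the required sequence. If no embedding is supplied, we first compute one using [15]. ∎

The exponent 4 comes from splitting blocks into classes, which protects loose vertices of high degree. When the degree is small, this step can be omitted.

**Theorem 19.** *In the setting of Theorem 18, and within the same time, one can compute a contraction sequence of width $O(\mathrm{tww}(G)+\Delta+1)$, where $\Delta$ is the maximum degree of $G$.*

*Proof.* Use the same set $A$ and the same sequence of $G-A$. In Lemma 7(a) and in the definition of admissibility, replace anchoring by the weaker requirement that every vertex of $A$ forms its own part.

In Section 3.4, use each state $\mathcal Q$ in place of $\mathcal Q^*$. A loose vertex then has red degree at most $\Delta$. For all other parts, the proof of Lemma 14 applies with $\nu=1$. Thus Lemma 7 holds under the weaker requirement, with width $O(d+\Delta+1)$. Lemma 16 finds a partition that is at least as good, and we add the part $F$ as before.

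In the proof of Lemma 5, the vertices of $A$ now have red degree at most $\Delta$. A subset of a part $X\in\Pi$ can be a red neighbor of $a\in A$ only if $X$ is. So every other part gains at most $w$ red neighbors, where $w$ is the red degree of $\Pi$. The width in Lemma 5 becomes at most $\max\{\Delta,\ 2(w+1)(c+1)+w\}$, and the theorem follows. ∎

## 6 Concluding Remarks

Our results show that approximating twin-width in fixed-parameter time does not require the input to be tree-like. They do not settle the problem when the runtime parameter is twin-width itself. They also do not address the question of [2] about treewidth, which is incomparable with the genus.

Two questions arise directly from the proofs. The first is whether the constant factor of Theorem 19 can be achieved without a bound on the degree. The second is whether the genus can be replaced by the size of an excluded minor. A natural first case is that of a planar graph with $k$ additional vertices. There the modulator is easy to find, but its neighborhood may have unbounded treewidth, so Lemma 16 no longer applies.

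## References

1. J. Balabán, R. Ganian, M. Rocton. Computing twin-width parameterized by the feedback edge number. STACS 2024.
2. J. Balabán, R. Ganian, M. Rocton. Twin-width meets feedback edges and vertex integrity. arXiv:2407.15514, 2024.
3. P. Bergé, É. Bonnet, H. Déprés. Deciding twin-width at most 4 is NP-complete. ICALP 2022.
4. É. Bonnet, F. Foucaud, T. Lehtilä, A. Parreau. Neighbourhood complexity of graphs of bounded twin-width. European J. Combin., 2024.
5. É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé, R. Watrigant. Twin-width and polynomial kernels. Algorithmica, 2022.
6. É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. J. ACM, 2022.
7. É. Bonnet, O. Kwon, D. R. Wood. Reduced bandwidth: a qualitative strengthening of twin-width in minor-closed classes (and beyond). arXiv:2202.11858, 2022.
8. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
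9. J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
10. V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt, D. R. Wood. Planar graphs have bounded queue-number. J. ACM, 2020.
11. V. Dujmović, P. Morin, D. R. Wood. Layered separators in minor-closed graph classes with applications. J. Combin. Theory Ser. B, 2017.
12. R. Ganian, M. Rocton. Computing twin-width via treedepth and vertex integrity. arXiv:2606.20331, 2026.
13. S. Guillemot, D. Marx. Finding small patterns in permutations in linear time. SODA 2014.
14. P. Hliněný, J. Jedelský. Twin-width of planar graphs is at most 8, and at most 6 when bipartite planar. ICALP 2023.
15. K. Kawarabayashi, B. Mohar, B. Reed. A simpler linear time algorithm for embedding graphs into an arbitrary surface and the genus of graphs of bounded tree-width. FOCS 2008.
16. D. Král', K. Pekárková, K. Štorgel. Twin-width of graphs on surfaces. MFCS 2024.
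17. A. Marcus, G. Tardos. Excluded permutation matrices and the Stanley–Wilf conjecture. J. Combin. Theory Ser. A, 2004.
18. B. Mohar, C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.
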